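# Sparse phase retrieval with 4k−3 measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Xu proved that $4k-2$ generic intensity measurements determine every $k$-sparse vector in $\mathbb C^d$ up to a global phase. They conjectured that $4k-2$ measurements are necessary whenever $k<d$. We show that $4k-3$ suffice for every $k\ge2$ and every $d$, and that this is optimal for $k=2<d$. We also prove a corrected form of the conjecture: for $d\ge 2k-1$, the exact threshold for generic recovery and for stable recovery is $4k-2$. Finally, if $k-1$ is not a power of two, then $4k-4$ measurements suffice for $d=k+1$, and $4k-5$ suffice for $d=k$.

## 1. Introduction

For $A\in\mathbb C^{m\times d}$ put $\Phi_A(x)=(|(Ax)_r|^2)_{r=1}^m$. Write $x\sim y$ if $x=cy$ with $|c|=1$, or equivalently $xx^*=yy^*$. The matrix $A$ is *$k$-sparse phase retrievable* if $\Phi_A(x)=\Phi_A(y)$ implies $x\sim y$ whenever $x$ and $y$ each have at most $k$ nonzero entries. Let $\mathfrak m(k,d)$ be the least number of rows of such a matrix. It is nondecreasing in $d$, and $\mathfrak m(k,k)$ is the minimal measurement number for ordinary phase retrieval in $\mathbb C^k$.

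### Previous results

Wang and Xu [1, Theorem 2.2], and also Akçakaya and Tarokh [2], proved that a generic matrix with $4k-2$ rows is $k$-sparse phase retrievable. Wang and Xu conjectured that

$$\mathfrak m(k,d)=4k-2\qquad\text{for all }k<d,$$

and observed that this holds for $k=1$. I know of no later improvement of the bound $4k-2$ for $k<d$.

More is known when $d=k\ge2$.

* Bodmann and Hammen [3] proved $\mathfrak m(k,k)\le4k-4$. Conca, Edidin, Hering and Vinzant [4] proved that $4k-4$ generic rows suffice, and that $\mathfrak m(k,k)=4k-4$ if $k-1$ is a power of two.
* Vinzant [5] obtained the bound $4k-5$ for $k=4$, and M. Kim [6] obtained it for $k=6$. Both proofs use computer certificates. Huang and J. Kim [7] proved $\mathfrak m(4,4)=11$.
* Let $\alpha$ be the number of ones in the binary expansion of $k-1$. Refining [8], Wang and Xu [9] proved $\mathfrak m(k,k)\ge4k-2-2\alpha$ for $k>4$. The bound improves by one if $k$ is odd and $\alpha\equiv2\pmod 4$.

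### Results of this paper

**Theorem 1.** For every $k\ge2$ there are points $z_1,\dots,z_{4k-3}\in\mathbb C$ and rational numbers $s_1>s_2>\dots>0$ such that, for every $d\geq k$, the Cauchy matrix

$$A=\Big(\frac1{z_r-s_j}\Big)_{1\le r\le4k-3,\ 1\le j\le d}$$

is $k$-sparse phase retrievable. Hence $\mathfrak m(k,d)\le4k-3$, and the Wang–Xu conjecture is false for every pair $2\le k<d$.

By [4], this bound is within one of the truth whenever $k-1$ is a power of two. For $k=2$ it is exact.

**Theorem 2.** $\mathfrak m(2,d)=5$ for every $d\ge3$.

Throughout, norms are Euclidean or Frobenius. Call $A$ *$k$-stable* if there is $c>0$ such that

$$\|\Phi_A(x)-\Phi_A(y)\|\ge c\,\|xx^*-yy^*\|\qquad\text{for all $k$-sparse }x,y.$$

**Theorem 3.** Let $k\ge2$ and $d\ge2k-1$.

1. If $m\ge4k-2$, almost every $A\in\mathbb C^{m\times d}$ is $k$-stable.
2. If $m\le4k-3$, no $A\in\mathbb C^{m\times d}$ is $k$-stable, and the $k$-sparse phase retrievable matrices form a set of measure zero.

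In particular, Theorem 1 cannot be obtained from generic matrices.

**Theorem 4.** Let $k\ge4$, and suppose that $k-1$ is not a power of two. Then

$$\mathfrak m(k,k)\le4k-5\qquad\text{and}\qquad\mathfrak m(k,k+1)\le4k-4.$$

With [4], this shows that $\mathfrak m(k,k)=4k-4$ exactly when $k-1$ is a power of two. With [9], it gives $\mathfrak m(k,k)=4k-5$ for all $k=2^a+2^b+1$ with $a>b\ge1$. The first inequality of Theorem 4 extends [5, 6] without computation. I have not been able to compare that inequality with the very recent preprint [10] on pure-state measurements.

The exact value of $\mathfrak m(k,d)$ for $3\le k<d$ is not determined here.

**Idea of the proof of Theorem 1.** We view a $k$-sparse vector as a rational function with $k$ poles. We find $4k-4$ evaluation points that stably distinguish $(k-1)$-sparse vectors from $k$-sparse vectors. One further evaluation, at $0$, makes a pole close to $0$ negligible, provided that the pole belongs to only one of the two supports. Common poles cancel from the problem.

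Dimension counting in this subject goes back to [11, 4]. Evaluation of polynomials on lines and circles, and the factorization in Lemma 6, are used in [3, 6]. The normalized map in Section 5 is the one used for topological lower bounds in [8].

## 2. Preliminaries

For a Hermitian matrix $X$, let $\mathcal A(X)\in\mathbb R^m$ be the diagonal of $AXA^*$. Thus $\Phi_A(x)=\mathcal A(xx^*)$. Put

$$[u,v]=\frac1{2i}(uv^*-vu^*).$$

This bracket is real-bilinear and alternating. It vanishes exactly when $u,v$ are linearly dependent over $\mathbb R$. Moreover,

$$xx^*-yy^*=[\,i(x-y),\,x+y\,],\qquad \mathcal A([u,v])_r=\operatorname{Im}\big((Au)_r\overline{(Av)_r}\big).\tag{1}$$

Let $\mathbb C^I$ denote the vectors supported on a finite index set $I$. For nonempty $I,J$, let $K_{I,J}$ be the closure of

$$\{xx^*-yy^*:x\in\mathbb C^I,\ y\in\mathbb C^J\}.$$

This is a semialgebraic cone defined over $\mathbb Q$, of dimension at most $(2|I|-1)+(2|J|-1)$. Here we use that semialgebraic maps and closures do not increase dimension [12, §2.8].

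The coordinates of a point in a $D$-dimensional semialgebraic set defined over $\mathbb Q$ generate a field of transcendence degree at most $D$. Write $\mathbb Q(X)$ for the field generated by the real and imaginary parts of the entries of $X$. Then

$$\operatorname{trdeg}\mathbb Q(X)\le2|I|+2|J|-3\qquad\text{for }X\in K_{I,J},\ \|X\|=1.\tag{2}$$

Call a list of real points $t_1,\dots,t_\mu$ and complex points $\zeta_1,\dots,\zeta_\nu$ *free* if the $\mu+2\nu$ numbers $t_r,\operatorname{Re}\zeta_r,\operatorname{Im}\zeta_r$ are algebraically independent over $\mathbb Q$. Almost every list is free.

**Lemma 5.** Fix a free list. Let $E\subset\mathbb R$ be a field of transcendence degree at most $D$. Let $0\ne H\in E[\xi,\eta]$, regarded as a function of $\xi+i\eta$. Then $H$ vanishes at no more than $D$ of the points $\zeta_r$. If $H$ is not identically zero on $\mathbb R$, it vanishes at no more than $D$ points of the whole list.

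*Proof.* Adjoin the coordinates of the points to $E$, one point at a time. A complex point raises the transcendence degree by at most $2$, and by at most $1$ if it is a zero of $H$. A real point raises it by at most $1$, and by $0$ if it is a zero of $H$ and $H|_{\mathbb R}\not\equiv0$. If there are $n$ such zeros, then $\mu+2\nu\le D+\mu+2\nu-n$. ∎

**Lemma 6.** Let $a,b$ be nonzero complex polynomials with $\operatorname{Im}(a\bar b)=0$ on $\mathbb R$. Then $a=gU$ and $b=gV$ for a complex polynomial $g$ and real polynomials $U,V$.

*Proof.* The rational function $a/b$ is real on $\mathbb R$, so it equals $U/V$ with $U,V$ real and coprime. From $aV=bU$ we get $U\mid a$. Take $g=a/U$. ∎

In Section 3 we index vectors by real numbers. For a finite set $I\subset\mathbb R$, a vector $x\in\mathbb C^I$ and a Hermitian matrix $X$, put

$$q_I(z)=\prod_{s\in I}(z-s),\qquad f_x(z)=\sum_s\frac{x_s}{z-s},\qquad H_X(z)=\sum_{s,s'}\frac{X_{ss'}}{(z-s)(\bar z-s')}.$$

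Then $H_{xx^*}=|f_x|^2$ and $H_{[u,v]}=\operatorname{Im}(f_u\overline{f_v})$. By partial fractions, $x\mapsto f_x$ identifies $\mathbb C^I$ with

$$\{p/q_I:\deg p<|I|\}.\tag{3}$$

**Lemma 7.** Let $I,J\subset\mathbb R$ have $k$ elements each, and let $x\in\mathbb C^I$ and $y\in\mathbb C^J$. Suppose that $|f_x|=|f_y|$ at $2k$ distinct real points outside $I\cup J$. Let $\omega$ be the monic polynomial of degree $2k$ vanishing at these points. Then

$$\sum_{s\in I\triangle J}\frac{(q_Iq_J)'(s)}{\omega(s)}\,\big(|x_s|^2-|y_s|^2\big)=0.\tag{4}$$

*Proof.* The rational function $h=f_xf_{\bar x}-f_yf_{\bar y}$ vanishes at the zeros of $\omega$. Near $s\in I\cup J$,

$$h(z)=\frac{|x_s|^2-|y_s|^2}{(z-s)^2}+O(|z-s|^{-1}).$$

The polynomial $q_Iq_J$ has double zeros on $I\cap J$ and simple zeros on $I\triangle J$. So $hq_Iq_J/\omega$ has poles only in $I\triangle J$, and its residues there are the terms of (4). This function is $O(z^{-2})$ at infinity, so its residues sum to zero. ∎

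## 3. Proof of Theorem 1

Fix $k\ge2$ and a free list

$$Z=\{t_1,\dots,t_{2k-1},\ \zeta_1,\dots,\zeta_{2k-3}\}.$$

It has $4k-4$ points, none of them rational. The points $z_r$ of Theorem 1 will be those of $Z\cup\{0\}$.

### 3.1. Supports of sizes k−1 and k

**Proposition 8.** Let $I,J\subset\mathbb Q$ with $|I|=k-1$ and $|J|=k$. There is $c>0$ such that

$$\max_{z\in Z}|H_X(z)|\ge c\|X\|\qquad\text{for all }X\in K_{I,J}.$$

*Proof.* By compactness, it suffices to rule out a matrix $X\in K_{I,J}$ with $\|X\|=1$ and $H_X=0$ on $Z$. Suppose that one exists. Put $S=I\cup J$, $L=I\cap J$ and $T=I\triangle J$.

The function $|q_S|^2H_X$ is a polynomial in $\operatorname{Re}z$ and $\operatorname{Im}z$ with coefficients in $\mathbb Q(X)$. It is nonzero. Indeed, the polynomials $p_s=q_S/(z-s)$ are linearly independent, hence so are the functions $p_s(z)p_{s'}(\bar z)$.

By (2), $\operatorname{trdeg}\mathbb Q(X)\le4k-5<|Z|$. Lemma 5 therefore shows that $H_X$ vanishes identically on $\mathbb R\setminus S$. Its double-pole coefficients must vanish, so

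$$X_{ss}=0\qquad\text{for all }s\in S.$$

Every member of $K_{I,J}$ has rank at most two and satisfies $|X_{ss'}|^2\le|X_{ss}X_{s's'}|$ for $s,s'\in T$. Both conditions hold for $xx^*-yy^*$, and both are closed. Hence the $T\times T$ block of $X$ is zero.

Since $X$ has trace zero and rank at most two, the spectral theorem and (1) give $X=[u,v]$ with $u,v\in\mathbb C^S$. The restrictions of $u$ and $v$ to $T$ have zero bracket, so they are dependent over $\mathbb R$. A real rotation of the pair $(u,v)$ preserves the bracket, so we may assume $v\in\mathbb C^L$. Since $v\ne0$, the set $L$ is nonempty.

Now $\operatorname{Im}(f_u\overline{f_v})=0$ on $\mathbb R\setminus S$. By (3) and Lemma 6,

$$f_u=\frac{gU}{q_S},\qquad f_v=\frac{gV}{q_L},$$

where $U,V$ are real. With $\gamma=\deg g$, we have $\deg U<|S|-\gamma$ and $\deg V<|L|-\gamma$.

We make three normalizations, each of which changes $X$ at most by a nonzero real factor.

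* Make $g$ and $V$ monic.
* Replace $u$ by $u-\lambda v$ with $\lambda\in\mathbb R$. This replaces $U$ by $U-\lambda Vq_T$. Choose $\lambda$ so that the coefficient of $U$ in degree $\deg(Vq_T)$ vanishes. This degree is less than $|S|-\gamma$.
* Make $U$ monic. It is nonzero because $X\ne0$.

The number of unspecified real coefficients in $g$, $V$ and $U$ is now at most

$$2\gamma+(|L|-\gamma-1)+(|S|-\gamma-2)=|I|+|J|-3=2k-4.$$

So a nonzero real multiple $X'$ of $X$ has $\operatorname{trdeg}\mathbb Q(X')\le2k-4$. But $H_{X'}$ vanishes at all $2k-3$ points $\zeta_r$, contradicting Lemma 5. ∎

**Corollary 9.** Let $J\subset\mathbb Q$ have $k$ elements. If $x,y\in\mathbb C^J$ and $|f_x|=|f_y|$ on $Z$, then $x\sim y$.

*Proof.* Fix $s\in J$. By symmetry, assume $|x_s|\le|y_s|$. If the inequality is strict, put $\lambda=x_s/y_s$. The identity

$$(1-|\lambda|^2)(xx^*-yy^*)=(x-\lambda y)(x-\lambda y)^*-(y-\bar\lambda x)(y-\bar\lambda x)^*$$

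shows that $xx^*-yy^*\in K_{J\setminus\{s\},J}$. Since this cone is closed, the same holds when $|x_s|=|y_s|$. Now apply Proposition 8. ∎

### 3.2. Adding a pole near zero

Let $I,J$ be $k$-element subsets of $\mathbb Q\setminus\{0\}$. Call $(I,J)$ *separated* if, for $x\in\mathbb C^I$ and $y\in\mathbb C^J$, the equality $|f_x|=|f_y|$ on $Z\cup\{0\}$ implies $x\sim y$.

**Proposition 10.** Let $I_0,J\subset\mathbb Q\setminus\{0\}$ with $|I_0|=k-1$ and $|J|=k$. There is $\delta(I_0,J)>0$ such that $(I_0\cup\{\varepsilon\},J)$ is separated for every rational $\varepsilon$ with $0<\varepsilon<\delta(I_0,J)$.

*Proof.* Take $\varepsilon$ smaller than half the distance from $0$ to $I_0\cup J\cup Z$, and put $I=I_0\cup\{\varepsilon\}$. The constants $C_1,C_2,\dots$ below depend only on $I_0$, $J$ and $Z$.

Suppose that $x\in\mathbb C^I$ and $y\in\mathbb C^J$ satisfy $|f_x|=|f_y|$ on $Z\cup\{0\}$. Put $X=xx^*-yy^*$. Apply Lemma 7 with $\omega(z)=z\prod_r(z-t_r)$. The coefficient of $|x_\varepsilon|^2$ in (4) is

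$$\frac{q_{I_0}(\varepsilon)\,q_J(\varepsilon)}{\varepsilon\prod_r(\varepsilon-t_r)}.$$

Its modulus is at least a positive constant times $1/\varepsilon$. All other coefficients in (4) are bounded. Hence

$$|x_\varepsilon|^2\le C_1\varepsilon\sum_{s\in I_0\triangle J}|X_{ss}|.\tag{5}$$

We claim that

$$|X_{ss}|\,\|x\|^2\le3\|X\|^2\qquad\text{for }s\in I_0\triangle J.\tag{6}$$

If $s\in I_0\setminus J$, row $s$ of $X$ is $x_sx^*$, and (6) follows. If $s\in J\setminus I_0$, row $s$ is $-y_sy^*$, so $|X_{ss}|\|y\|^2\le\|X\|^2$. In this case (6) follows from $|X_{ss}|\le\|X\|$ and

$$\|x\|^2=\|y\|^2+\operatorname{tr}X\le\|y\|^2+\sqrt2\,\|X\|.$$

Let $x'$ be $x$ with the entry $x_\varepsilon$ replaced by zero, and put $X'=x'x'^*-yy^*\in K_{I_0,J}$. By (5) and (6),

$$\|X-X'\|\le2|x_\varepsilon|\,\|x\|\le C_2\sqrt\varepsilon\,\|X\|.$$

We have $H_X=0$ on $Z$, and the points of $I\cup J$ stay a fixed distance from $Z$. So Proposition 8, applied to the fixed pair $(I_0,J)$, gives

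$$c\|X'\|\le\max_{z\in Z}|H_{X'-X}(z)|\le C_3\|X-X'\|.$$

Therefore $\|X\|\le C_4\sqrt\varepsilon\,\|X\|$. If $\varepsilon<C_4^{-2}$, then $X=0$. ∎

### 3.3. Choosing the poles

**Lemma 11.** Whether $(I,J)$ is separated depends only on the pair $(I\setminus J,\ J\setminus I)$.

*Proof.* Replace $L=I\cap J$ by another set $L'$ of $|L|$ nonzero rationals, disjoint from $I\triangle J$. Call the resulting pair $(I',J')$. Multiplication by $q_L/q_{L'}$ maps the spaces (3) for $I$ and $J$ bijectively onto those for $I'$ and $J'$. This multiplier is finite and nonzero on $Z\cup\{0\}$. So it preserves equality of moduli on that set, and it preserves equality up to a unimodular constant. ∎

*Proof of Theorem 1.* Choose positive rationals $s_1>s_2>\cdots$ recursively, so that $s_n<\delta(I_0,J)$ for each of the finitely many pairs

$$I_0,J\subset\{-1,\dots,-k\}\cup\{s_1,\dots,s_{n-1}\},\qquad|I_0|=k-1,\quad|J|=k.$$

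It suffices to show that every pair $I,J$ of $k$-element subsets of $\{s_1,s_2,\dots\}$ is separated. For $I=J$ this is Corollary 9.

Otherwise, let $n$ be the largest index with $s_n\in I\triangle J$. By symmetry, assume $s_n\in I$. By Lemma 11 we may replace $I\cap J$ by a subset of $\{-1,\dots,-k\}$ of the same size. The new pair has the form $(I_0\cup\{s_n\},J')$, where $(I_0,J')$ is one of the pairs used in choosing $s_n$. It is separated by Proposition 10. ∎

## 4. Proof of Theorem 2

Theorem 1 gives $\mathfrak m(2,d)\le5$. For the lower bound, we may delete columns and add rows. So it suffices to rule out a $2$-sparse phase retrievable matrix $A\in\mathbb C^{4\times3}$. Suppose that one exists.

The matrix $A$ has rank $3$, since a nonzero null vector would be a difference of two inequivalent $2$-sparse vectors with disjoint supports.

For each two-element set $I$, the map $\mathcal A$ is injective on Hermitian matrices supported on $I\times I$. Indeed, such a matrix either has the form $xx^*-yy^*$ or is definite on $\mathbb C^I$, and a definite matrix in the kernel would force two columns of $A$ to vanish. So $\mathcal A$ maps this four-dimensional space isomorphically onto $\mathbb R^4$. It follows that every $2\times2$ minor of $A$ is nonzero. In particular, each row and each column of $A$ has at most one zero.

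Let $E_I$ be the intersection of the hyperplane $\sum_rb_r=1$ with the image under $\mathcal A$ of the positive semidefinite matrices supported on $I\times I$. This is a solid three-dimensional ellipsoid, and its boundary comes from the matrices of rank one. It lies in the simplex $b\ge0$ and meets each facet $b_r=0$.

Fix $j\in\{1,2,3\}$, and let $I,J$ be the two pairs containing $j$. By hypothesis, $\partial E_I\cap\partial E_J$ is a single point $p$. The connected set $\partial E_I\setminus\{p\}$ misses $\partial E_J$. It contains a point of a facet $b_r=0$, for any $r$ with $p_r\ne0$, and such a point is not interior to $E_J$. Hence $\partial E_I$ misses the interior of $E_J$. The same holds with $I$ and $J$ exchanged. Since $E_I\ne E_J$, their interiors are disjoint.

A separating plane now gives $0\ne c^{(j)}\in\mathbb R^4$ such that

$$Q_j=A^*\operatorname{diag}(c^{(j)})A$$

is positive semidefinite on $\mathbb C^I$, negative semidefinite on $\mathbb C^J$, and nonzero on both. Thus row $j$ of $Q_j$ vanishes, and the other two diagonal entries are nonzero with opposite signs. It follows that $\ker Q_j=\mathbb Ce_j$.

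Write $\ker A^*=\mathbb Cw$. The equation $Q_je_j=0$ gives $\lambda_j\in\mathbb C$ with

$$c^{(j)}_rA_{rj}=\lambda_jw_r\qquad(r=1,\dots,4).\tag{7}$$

We have $\lambda_j\ne0$. Otherwise $c^{(j)}$ would have at most one nonzero entry, and $Q_j$ would have rank at most one.

Suppose that $w_r=0$ for some $r$. Choose $j$ with $A_{rj}\ne0$, so that $c_r^{(j)}=0$. The other three rows of $A$ are dependent, so they have a common nonzero null vector. This vector lies in $\ker Q_j=\mathbb Ce_j$. Then column $j$ has three zeros, which is impossible.

So every $w_r$ is nonzero. By (7), both $A_{r1}/\lambda_1$ and $A_{r2}/\lambda_2$ are real multiples of $w_r$. By (1), $\mathcal A([e_1/\lambda_1,e_2/\lambda_2])=0$. This contradicts the injectivity of $\mathcal A$ for $I=\{1,2\}$. ∎

## 5. Proof of Theorem 3

**Part 1.** For almost every $A$, the real and imaginary parts of its entries are algebraically independent. Fix such an $A$ and sets $I,J$ of size $k$. Suppose that $X\in K_{I,J}$ has norm one and $\mathcal A(X)=0$. The $2d$ real coordinates of each row of $A$ then satisfy a nontrivial quadratic equation over $\mathbb Q(X)$. By (2),

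$$2md\le(4k-3)+m(2d-1),$$

so $m\le4k-3$. Thus no such $X$ exists when $m\ge4k-2$. Stability follows by compactness, since there are finitely many pairs $I,J$.

**Part 2.** Put $I=\{1,\dots,k\}$ and $J=\{1,k+1,\dots,2k-1\}$. Let

$$W=\{w\in\mathbb C^{I\cup J}:w_1\in\mathbb R\},$$

a real vector space of dimension $4k-3$. Define a real-linear map $D_A:W\to\mathbb R^m$ by

$$D_A(w)_r=\operatorname{Re}\big(\overline{A_{r1}}\,(Aw)_r\big).$$

We claim that $D_A$ has a nonzero kernel whenever $A$ is $k$-sparse phase retrievable and $m\le4k-3$.

This is clear for $m<4k-3$, so let $m=4k-3$. The map $\Psi([x])=\Phi_A(x)/\|Ax\|^2$ is defined for all nonzero $k$-sparse $x$. Consider

$$\Theta:\mathbb P(\mathbb C^I)\times\mathbb P(\mathbb C^J)\to\Big\{b\in\mathbb R^m:\sum_rb_r=0\Big\},\qquad\Theta([x],[y])=\Psi([x])-\Psi([y]).$$

This is a smooth map from a closed manifold of dimension $4k-4$ to a Euclidean space of the same dimension. It is not surjective, so its degree modulo $2$ is zero. Hence every regular value has an even number of preimages [13, §4].

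By hypothesis, the only zero of $\Theta$ is $([e_1],[e_1])$. So the derivative of $\Theta$ at that point has a nonzero kernel vector $(\xi,\eta)\in\mathbb C^{I\setminus\{1\}}\times\mathbb C^{J\setminus\{1\}}$. The derivative of $\Psi$ at $[e_1]$ in direction $\xi$ is $2D_A(\xi)/\|Ae_1\|^2$ plus a real multiple of $D_A(e_1)$, and similarly for $\eta$. Therefore $D_A(\lambda e_1+\xi-\eta)=0$ for some real $\lambda$. This proves the claim.

For any $m\le 4k-3$, write a nonzero kernel vector as $w=\lambda e_1+\xi-\eta$, with $\lambda,\xi,\eta$ in the same spaces as above. For real $\tau\to0$, the $k$-sparse vectors $x=e_1+\tau(\lambda e_1+\xi)$ and $y=e_1+\tau\eta$ satisfy

$$xx^*-yy^*=\tau(we_1^*+e_1w^*)+O(\tau^2),\qquad\Phi_A(x)-\Phi_A(y)=O(\tau^2).$$

Since $we_1^*+e_1w^*\ne0$, the matrix $A$ is not $k$-stable. A matrix that is not $k$-sparse phase retrievable is not $k$-stable either.

For $m=4k-3$, the claim places all $k$-sparse phase retrievable matrices in the zero set of the real polynomial $\det D_A$. This polynomial is nonzero at the matrix with rows

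$$e_1^{\mathsf T},\qquad(e_1+e_j)^{\mathsf T},\qquad(e_1+ie_j)^{\mathsf T}\qquad(2\le j\le2k-1).$$

So its zero set has measure zero. The case $m<4k-3$ follows from Fubini's theorem, because adding rows preserves phase retrievability. ∎

## 6. Proof of Theorem 4

Let $P_n$ and $R_n$ be the spaces of complex and real polynomials of degree at most $n$. For $p\in P_n$, let $p(\infty)$ denote the coefficient of $z^n$.

Say that a finite set $Y\subset\mathbb C\cup\{\infty\}$ *detects* a real subspace $M\subset P_n$ if, for all $\mathbb R$-independent $u,v\in M$, there is $z\in Y$ with

$$\operatorname{Im}\big(u(z)\overline{v(z)}\big)\ne0.$$

We use three observations.

* By (1), $Y$ detects $P_n$ exactly when evaluation on $Y$ does phase retrieval on $P_n$. By Corollary 9 and (3), some set of $4n$ points of $\mathbb C$ detects $P_n$, for each $n\ge1$.
* It suffices to test pairs $u,v$ that are orthonormal for a real inner product. By compactness, detection persists under small perturbations of $M$ and small real-linear perturbations of the evaluation functionals.
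* If $Y\subset\mathbb C$ detects $P_n$ and $z_0\in Y$, the substitution $p(z)\mapsto z^np(z_0+1/z)$ gives a detecting set of the same size that contains $\infty$.

**Lemma 12.** Let $n\ge1$, and suppose that $\mu$ points of $\mathbb C$ detect $P_n$. Then some $\mu$ points of $\mathbb C$ detect $R_{2n+1}$, and some $\mu-1$ points of $\mathbb C$ detect $R_{2n}$.

*Proof.* Consider the real-linear map

$$R_{2n+1}\to P_n,\qquad u\mapsto u(i+z)\bmod z^{n+1}.$$

A polynomial in its kernel is divisible by $(z^2+1)^{n+1}$, so it is zero. Both spaces have real dimension $2n+2$, so the map is bijective. Let $B$ be its inverse, and put $B_\varepsilon p=B\big(p(\cdot/\varepsilon)\big)$ for $0<\varepsilon<1$.

Then $\|B_\varepsilon p\|\le C\varepsilon^{-n}\|p\|$, and $(B_\varepsilon p)(i+\varepsilon z)$ agrees with $p(z)$ through degree $n$. The remaining terms carry a factor $\varepsilon^{n+1}$. So for each fixed $z\in\mathbb C$,

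$$(B_\varepsilon p)(i+\varepsilon z)=p(z)+O(\varepsilon\|p\|).\tag{8}$$

If $Y\subset\mathbb C$ detects $P_n$, it follows that $i+\varepsilon Y$ detects $B_\varepsilon P_n=R_{2n+1}$ for small $\varepsilon$.

For the second assertion, take a detecting set $Y$ of size $\mu$ that contains $\infty$. Let $\varphi_\varepsilon(p)$ be the coefficient of $z^{2n+1}$ in $\varepsilon^nB_\varepsilon p$, so that $\ker\varphi_\varepsilon=B_\varepsilon^{-1}R_{2n}$. As $\varepsilon\to0$, the functionals $\varphi_\varepsilon$ converge to

$$\varphi(p)=\text{the coefficient of }z^{2n+1}\text{ in }B\big(p(\infty)z^n\big).$$

This functional is nonzero, because $z(z^2+1)^n=B(cz^n)$ for some $c\in\mathbb C$. Hence $\ker\varphi_\varepsilon\to\ker\varphi$.

On $\ker\varphi$, the values $p(\infty)$ lie on one real line through $0$, so $\operatorname{Im}(u(\infty)\overline{v(\infty)})=0$. Thus $Y\setminus\{\infty\}$ already detects $\ker\varphi$. By (8), the set $i+\varepsilon(Y\setminus\{\infty\})$ detects $R_{2n}$ for small $\varepsilon$. ∎

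**Lemma 13.** Suppose that $2N-2$ points of $\mathbb C$ detect $R_N$. Then $P_N$ is detected by a set of $2N+1$ real points and $2N-2$ nonreal points.

*Proof.* Perturb the given points to a free list $\zeta_1,\dots,\zeta_{2N-2}$ that still detects $R_N$. Add any $2N+1$ distinct real points. Suppose that $a,b\in P_N$ are $\mathbb R$-independent and that $\operatorname{Im}(a\bar b)$ vanishes at all these points.

On $\mathbb R$ this function is a polynomial of degree at most $2N$, so it vanishes there identically. Lemma 6 gives $a=gU$ and $b=gV$, where $\gamma=\deg g$ and $U,V\in R_{N-\gamma}$ are independent. The function $\operatorname{Im}(U\bar V)$ vanishes at each $\zeta_r$ that is not a root of $g$, hence at $2N-2-\gamma$ or more of these points. Since they detect $R_N$, we must have $\gamma\ge1$.

Replace $U,V$ by the reduced echelon basis of their real span. This multiplies $\operatorname{Im}(U\bar V)$ by a nonzero constant and leaves at most $2(N-\gamma-1)$ unspecified coefficients. The function $\operatorname{Im}(U\bar V)$ is not identically zero on $\mathbb C$, because $U/V$ is nonconstant. Lemma 5 now gives

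$$2N-2-\gamma\le2N-2-2\gamma,$$

contradicting $\gamma\ge1$. ∎

*Proof of Theorem 4.* Let $N\ge3$ be an integer that is not a power of two. We show by induction that some $2N-2$ points detect $R_N$. By Lemma 13, some $4N-1$ points then detect $P_N$.

* If $N=2n+1$, then $4n$ points detect $P_n$. Lemma 12 gives $4n=2N-2$ points detecting $R_N$.
* If $N=2n$, then $n\ge3$ is not a power of two. By induction, $4n-1$ points detect $P_n$. Lemma 12 gives $4n-2=2N-2$ points detecting $R_N$.

Taking $N=k-1$ proves $\mathfrak m(k,k)\le4k-5$.

The resulting set contains exactly $2k-1$ real points. Add one more real point to get a set $Y$ of size $4k-4$. Let $\omega$ be the monic polynomial of degree $2k$ vanishing at the real points of $Y$. Choose a set $S$ of $k+1$ real numbers larger than all those points, so that $\omega>0$ on $S$. We claim that the matrix $(1/(z-s))_{z\in Y,\,s\in S}$ is $k$-sparse phase retrievable.

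Let $I,J\subset S$ have $k$ elements each. Suppose that $x\in\mathbb C^I$ and $y\in\mathbb C^J$ satisfy $|f_x|=|f_y|$ on $Y$. If $I=J$, then $x\sim y$ by (3), since $Y$ detects $P_{k-1}$.

Otherwise $I=L\cup\{s\}$ and $J=L\cup\{s'\}$ with $s\ne s'$. Dividing (4) by $s-s'$ gives

$$\frac{q_L(s)^2}{\omega(s)}\,|x_s|^2+\frac{q_L(s')^2}{\omega(s')}\,|y_{s'}|^2=0.$$

So $x_s=y_{s'}=0$. Both vectors then lie in $\mathbb C^I$, and again $x\sim y$. Hence $\mathfrak m(k,k+1)\le4k-4$. ∎
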